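\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\bbP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Optimal quenched rates]{Optimal rates in the quenched CLT and related results for non-uniformly expanding random dynamical systems via random inverse branches}
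\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain optimal rates in quenched limit theorems for random maps which expand non-uniformly, partially, or only on average. There are two hypotheses. One is a drift inequality for explicit parameters of the maps. The other is a moment of order $p$ for the H\"older constants of the observable, summed over one excursion of the environment. For $p=2$ we prove the central limit theorem (CLT), the functional law of the iterated logarithm, and moderate deviations in the whole range $\sqrt n\ll a_n\ll n$. For $p=3$ we prove the Berry--Esseen theorem with the rate $O(n^{-1/2})$. For every $p\geq2$ we prove an almost sure invariance principle with the Koml\'os--Major--Tusn\'ady rate $o(n^{1/p})$. Earlier results for these systems lose a power of $n$ in the Berry--Esseen theorem and do not go below $n^{1/4}$ in the invariance principle. The hypotheses are verified in mixing environments, with only logarithmic moments of the parameters of the maps, and examples show that the rates cannot be improved.
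\end{abstract}
\maketitle

\section{Introduction and an overview of the results}

\subsection{Quenched limit theorems and a preview}
Let $\te$ be an invertible ergodic transformation of a probability space $(\Om,\cF,\bbP)$, and let $T_\om:\cE_\om\to\cE_{\te\om}$ be random maps with equivariant Gibbs measures $\mu_\om$. Given H\"older functions $u_\om$, put $\tilde u_\om=u_\om-\mu_\om(u_\om)$ and
$$
T_\om^n=T_{\te^{n-1}\om}\circ\cdots\circ T_\om,\qquad
S_n^\om=\sum_{j=0}^{n-1}\tilde u_{\te^j\om}\circ T_\om^j,\qquad
\sig_{\om,n}^2=\mu_\om\big((S_n^\om)^2\big).
$$
We study the law of $S_n^\om$ under $\mu_\om$ for a fixed typical $\om$. Neither the expansion of $T_\om$ nor the size of $u_\om$ is controlled uniformly in $\om$.

Kifer \cite{Ki} gave abstract conditions for the CLT and the law of the iterated logarithm (LIL), by inducing on a set of good environments. Hafouta \cite{H1} turned these into explicit conditions and obtained rates. In \cite{H2} he treated more general maps, and suggested that the rate $n^{-1/2}$ should not be expected in general, since the summands and the mixing times are unbounded. We show that three moments suffice for this rate.

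\subsubsection{An example}
Consider the basic example of \cite{H1}: $T_\om$ maps each of $[0,a_\om)$ and $[a_\om,1)$ affinely onto $[0,1)$, where $a_\om\in[\frac12,1)$, and $\mu_\om$ is Lebesgue measure. Suppose that the environment is iid and that $a_\om,u_\om$ depend on its zeroth coordinate. Let $v(u_\om)$ be the H\"older constant of $u_\om$. With no condition on the law of $a_\om$, our results give:
\begin{itemize}
\item the CLT, the LIL and all moderate deviations if $v(u_\om)\in L^2$;
\item the Berry--Esseen rate $O(n^{-1/2})$ if $v(u_\om)\in L^3$;
\item $S_n^\om=B(\sig_{\om,n}^2)+o(n^{1/p})$ for a Brownian motion $B$ if $v(u_\om)\in L^p$, $p\geq 2$.
\end{itemize}
(The rates in the CLT and the moderate deviations require a positive asymptotic variance.) The same holds for iid $C^2$ circle coverings and their absolutely continuous measures, provided that $\int\ln\min|T_\om'|\,d\bbP>0$ and that $\ln^+\|1/T_\om'\|_\infty$ and $\ln^+\|T_\om''\|_\infty$ have enough moments.

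\subsection{A comparison with existing results}
The table lists the Berry--Esseen rates, the rates in the almost sure invariance principle (ASIP), and the ranges of the moderate deviations principle (MDP).

\begin{center}\small
\begin{tabular}{||l|c|c|c||}
\hline
& \cite{H1} & later work & this paper\\ \hline
CLT & $p>2$ & $p>2$ \cite{H2,H3} & $p=2$\\
Berry--Esseen & $n^{-1/2+6/p}$, $p>12$ & $n^{-1/2+\delta(p)}$ \cite{H2} & $n^{-1/2}$, $p=3$\\
ASIP & $n^{1/4+9/(2p)+\ve}$, $p>8$ & $n^{1/4+1/p+\ve}$ \cite{H3} & $o(n^{1/p})$, $p\geq2$\\
MDP & $a_n=o(n^{1-6/p})$ & $a_n=o(n^{1-\delta(p)})$ \cite{H2} & $a_n=o(n)$, $p=2$\\ \hline
\end{tabular}
\end{center}

\noindent
Here $\delta(p)>0$ tends to $0$ as $p\to\infty$, and \cite{H3} concerns Markov chains in random environments. In the first two columns $p$ is the integrability exponent of the norm of $u_\om$, and in some cases of other parameters too. In the last column it is the exponent in condition $(C_p)$ below. For iid environments $(C_p)$ follows from $v(u_\om)\in L^p$. For sufficiently mixing ones it follows from $v(u_\om)\in L^q$ with $q>p$ (Theorem \ref{Explicit}).

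The hypotheses of the main CLT of \cite{H1}, the one proved by inducing, imply ours (Remark \ref{Compare}). Its fiberwise restrictions on the expansion and on the distortion may be replaced by a condition on average.

Among other recent results, Ben Ovadia and Hafouta \cite{BH} obtain non-optimal quenched CLT rates from the two point motion. Auer \cite{Au} proves the CLT for uniformly bounded observables from mixing of all orders. Hafouta and Lepp\"anen \cite{HL} estimate the Wasserstein distance $W_2$, with an application to non-uniformly expanding random maps. A bound $n^{-1/2}$ for $W_2$ gives only $n^{-1/3}$ for distribution functions.

The Berry--Esseen rate $n^{-1/2}$ is known in the uniform case \cite{HK,DH}. We know of no earlier quenched ASIP with a rate below $n^{1/4}$ even for uniformly expanding random maps. Such rates are known for a single map \cite{Ko,CDKM}, and for stationary and non-stationary time series \cite{BLW,KW,BKW,GL}.

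Some things are not covered. We do not treat the random subshifts with non-trivial covering times of \cite{H2}, and we do not estimate the dependence of the implied constants on $\om$. The remaining theorems of \cite{H1} are stated under hypotheses which are not formally comparable with ours.

\subsection{On the approach}
Read backwards, an orbit is a Markov chain which picks inverse branches at random. We realize all these choices simultaneously, as one random map which contracts distances in the mean (Theorem \ref{Branch}). Between visits to a good set the system then becomes a uniformly contracting chain, with summands of unbounded sizes $b_k$.

For such chains we prove estimates in which each $b_k$ is charged separately, instead of through $\max_kb_k$. One is a bound for the generating function on the whole complex plane (Proposition \ref{GF}). It replaces the complex Perron--Frobenius theory of \cite{H1,H2}, which requires every perturbation to be small. The other is an ASIP whose block lengths adapt to the $b_k$ (Proposition \ref{ChainASIP}).

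Several ingredients are borrowed. Inducing is from \cite{Ki,H1}, and the martingale decomposition is Gordin's \cite{Go}. Coding orbits by independent variables in order to pass below $n^{1/4}$ is the idea of \cite{Ko,CDKM}. Applying Sakhanenko's theorem twice, first conditionally, is due to Berkes, Liu and Wu \cite{BLW}. The coupling by exponential clocks is described in \cite{AS}, and the truncated metric is from \cite{HMS}. Another coupling for maps expanding on average appears in \cite{SS}.

\section{Random maps}\label{Maps}
Let $(\cX,d)$ be a Borel subset of a Polish metric space, of diameter at most $1$, and let $\cE_\om\subset\cX$ be the nonempty fibers of a measurable subset of $\Om\times\cX$. Fix $\al\in(0,1]$, and let $v(g)$ denote the $\al$-H\"older constant of $g$. For a potential $\phi_\om$ put
$$
\cL_\om g(x)=\sum_{T_\om y=x}e^{\phi_\om(y)}g(y),\qquad \cL_\om^n=\cL_{\te^{n-1}\om}\circ\cdots\circ\cL_\om ,
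$$
and assume that $\cL_\om1<\infty$. The maps, the potential and the observable are jointly measurable, the operators preserve joint measurability, and $v(u_\om)$ and all the parameters below are finite random variables. The maps belong to one of three classes. To each class we attach two parameters $m_\om,c_\om\geq0$.

\subsection{Class I: full branch maps}
The preimages of $x\in\cE_{\te\om}$ are enumerated, without repetition, by finitely or countably many maps $y_{i,\om}:\cE_{\te\om}\to\cE_\om$ with
$$
d(y_{i,\om}x,y_{i,\om}x')\leq\gamma_\om^{-1}d(x,x'),\qquad v(\phi_\om\circ y_{i,\om})\leq H_\om .
$$
We allow any $\gamma_\om>0$. Set $m_\om=\gamma_\om^{-\al}$ and $c_\om=H_\om$.

\subsection{Class II: partially expanding maps}
There are $\deg T_\om<\infty$ branches $y_{i,\om}$ as above, with Lipschitz constants at most $\ell_{i,\om}$ and with $v(\phi_\om\circ y_{i,\om})\leq H_\om$. With $\ve_\om=\sup\phi_\om-\inf\phi_\om$, set
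$$
s_\om=\frac{e^{\ve_\om}}{\deg T_\om}\sum_i\ell_{i,\om}^\al,\qquad c_\om=e^{\ve_\om}H_\om,\qquad m_\om=s_\om+c_\om .
$$
Maps of this type are studied in \cite{SSV,H1}.

\subsection{Class III: smooth maps}
Here $\cE_\om=\cX$ is a closed connected Riemannian manifold, $T_\om$ is a $C^1$ local diffeomorphism with $\|(DT_\om)^{-1}\|\leq\gamma_\om^{-1}$, and $v(\phi_\om)\leq H_\om$. Set $m_\om=\gamma_\om^{-\al}$ and $c_\om=\gamma_\om^{-\al}H_\om$.

\subsection{The drift condition and the cones}
The following is in force from now on.

\begin{assumption}\label{Drift}
There are a random variable $Q_\om\geq1$, a constant $M>1$ and a set $A$ with $\bbP(A)>0$ such that
$$
\zeta_\om:=\frac{m_\om Q_\om+c_\om}{Q_{\te\om}}\leq1\quad\bbP\text{-a.s.},
$$
and such that $Q_\om\leq M$ and $\zeta_\om\leq1-1/M$ for $\om\in A$.
\end{assumption}

This holds whenever $\ln(1+m_\om)$ and $\ln(1+c_\om)$ are integrable and $\int\ln m_\om\,d\bbP<0$; see Section \ref{Ret}. In Classes I and III let $\cC_\om=\{f>0:v(\ln f)\leq Q_\om\}$. In Class II let $\cC_\om=\{f>0:v(f)\leq Q_\om\inf f\}$. In all cases $v(\ln f)\leq Q_\om$ for $f\in\cC_\om$.

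\section{Preliminaries and main results}

\subsection{The measures and the moment condition}
Let $\nu_\om$ be a measurable family of probability measures with $\cL_\om^*\nu_{\te\om}=\lambda_\om\nu_\om$. In the smooth case $\nu_\om$ is the volume, and for compact fibers such a family always exists (Section \ref{RPFpf}). Theorem \ref{Branch} provides densities $h_\om$, and we take $\mu_\om=h_\om\nu_\om$. In the setting of \cite{H1} these are the Gibbs measures used there.

Let $n_A(\om)=\min\{n\geq1:\te^n\om\in A\}$. For $p\geq2$ consider the condition
\begin{equation*}
\int_Ab^p\,d\bbP<\infty,\qquad\text{where}\quad b(\om)=\sum_{j=0}^{n_A(\om)-1}v(u_{\te^j\om}).\tag{$C_p$}
\end{equation*}

\subsection{The CLT and LIL}
Put $\tau(\om,x)=(\te\om,T_\om x)$ and $\mu=\int\mu_\om\,d\bbP$. Let $\Xi_n^\om$ be the polygonal function on $[0,1]$ with the value $S_k^\om$ at $k/n$.

\begin{theorem}[CLT]\label{CLT}
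Assume $(C_2)$.

(i) There is a constant $\sig\geq0$ such that $\sig_{\om,n}^2/n\to\sig^2$ a.s. It vanishes if and only if $\tilde u=q\circ\tau-q$ $\mu$-a.e. for a measurable function $q$.

(ii) For a.a. $\om$, the law of $\Xi_n^\om/\sqrt n$ under $\mu_\om$ converges in $C[0,1]$ to that of $\sig B$, where $B$ is a standard Brownian motion.

(iii) If $\sig>0$, then $\mu$-a.s. the sequence $\Xi_n^\om/\sqrt{2\sig^2n\ln\ln n}$ is relatively compact in $C[0,1]$. Its limit points are the absolutely continuous $g$ with $g(0)=0$ and $\int_0^1(g')^2\leq1$.
\end{theorem}

\subsection{The ASIP}
\begin{theorem}[ASIP]\label{ASIP}
Assume $(C_p)$ for some $p\geq2$. For a.a. $\om$ there is a coupling of a point $x$ of law $\mu_\om$ with a standard Brownian motion $B$ such that
$$
S_n^\om(x)=B(\sig_{\om,n}^2)+o(n^{1/p})\quad\text{almost surely}.
$$
\end{theorem}

\subsection{Moderate deviations and Berry--Esseen estimates}
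\begin{theorem}[MDP]\label{MDP}
Assume $(C_2)$ and $\sig>0$. For a.a. $\om$, whenever $a_n/\sqrt n\to\infty$ and $a_n/n\to0$, the laws of $S_n^\om/a_n$ under $\mu_\om$ satisfy the large deviations principle with speed $a_n^2/n$ and rate function $x^2/(2\sig^2)$.
\end{theorem}

\begin{theorem}[Berry--Esseen]\label{BE}
Assume $(C_p)$ and $\sig>0$, and let $\Phi$ be the standard normal distribution function. For a.a. $\om$,
$$
\sup_{t}\big|\mu_\om(S_n^\om\leq t\sig_{\om,n})-\Phi(t)\big|=
\begin{cases}O(n^{-1/2}),&p\geq3,\\ o(n^{3/p-3/2}),&2\leq p<3.\end{cases}
$$
\end{theorem}

Section \ref{Sharp} shows that the exponents in Theorems \ref{ASIP} and \ref{BE} are optimal.

\subsection{Explicit conditions}
In parts (ii) and (iii) below, $\te$ is the shift of a stationary sequence $(X_j)_{j\in\mathbb Z}$ with strong mixing coefficients $\al_X(k)$, and $\cF_{a,b}=\sig\{X_j:a\leq j\leq b\}$.

\begin{theorem}\label{Explicit}
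Let $2\leq p<q\leq\infty$ and $r=p(q-1)/(q-p)$, with $r=p$ if $q=\infty$.

(i) Under Assumption \ref{Drift}, $(C_p)$ holds if $v(u_\om)\in L^q$ and $\int_An_A^r\,d\bbP<\infty$.

(ii) Suppose that $\int\ln m_\om\,d\bbP<0$ and $v(u_\om)\in L^q$. Suppose that for some $s>2r$, and for both $\Lambda=\ln(1+m_\om)$ and $\Lambda=\ln(1+c_\om)$,
$$
\Lambda\in L^{2s},\qquad\sum_k\al_X(k)^{1/(2s)}<\infty,\qquad\sum_k\big\|\Lambda-\mathbb E[\Lambda|\cF_{-k,k}]\big\|_{L^s}<\infty .
$$
Then Assumption \ref{Drift} and $(C_p)$ hold for a suitable set $A$.

(iii) Suppose that the $X_j$ are iid and that $m_\om,c_\om,v(u_\om)$ depend only on $X_0$. The conclusion of (ii) holds if $\int\ln m_\om\,d\bbP<0$, $v(u_\om)\in L^p$, and $\ln(1+m_\om+c_\om)\in L^s$ for some $s>2p$.
\end{theorem}

\begin{remark}\label{Compare}
The maps of \cite{H1} lie in Class I or II. The standing inequalities of that paper imply $\zeta_\om\leq1$, with $Q_\om=\gamma_\om^\al$ and $Q_\om=1/s_\om$ respectively. Its good set $A$ is one on which $B_\om$ is bounded and $\rho(\om)\leq1-\ve$, in the notation used there. Since $Q_\om\leq B_\om$ and $\zeta_\om\leq\rho(\om)$, Assumption \ref{Drift} holds.

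Its CLT assumes $\|\tilde u_\om\|\in L^q$ with $q>2$, and deduces from the mixing conditions that $\sum_jP_j^{1/\varkappa}<\infty$, where $P_j=\bbP(n_A>j)$ and $\varkappa=q/(q-2)$. By monotonicity $j^\varkappa P_j$ is bounded, and so
$$
\sum_jj^{\varkappa-1}P_j=\sum_j(j^\varkappa P_j)^{1-1/\varkappa}P_j^{1/\varkappa}<\infty .
$$
As $\bbP(n_A=j)=\bbP(A\cap\{n_A\geq j\})$, this says that $\int_An_A^{\varkappa+1}d\bbP<\infty$. For $p=2$ we have $r=\varkappa+1$, so $(C_2)$ holds by Theorem \ref{Explicit}(i).
\end{remark}

\subsection{The key technical tool: contracting random inverse branches}
A \emph{random inverse branch} of $T_\om^n$ is a jointly measurable map $G=G(\xi,\cdot):\cE_{\te^n\om}\to\cE_\om$ with $T_\om^nGx=x$, where $\xi$ is a random element of a standard Borel space. We write $\E$ and $\Prob$ for this auxiliary randomness, with $\om$ fixed. Let $A[j,n)$ be the number of $i\in[j,n)$ with $\te^i\om\in A$.

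\begin{theorem}\label{Branch}
We have $\cL_\om\cC_\om\subset\cC_{\te\om}$ a.s., and the following hold.

(i) There are constants $C_0\geq1$ and $\rho\in(0,1)$ such that, for a.a. $\om\in A$, every $n\geq1$ with $\te^n\om\in A$ and every $f\in\cC_\om$, there is a random inverse branch $G$ of $T_\om^n$ with
\begin{gather}
\E g(Gx)=\frac{\cL_\om^n(fg)(x)}{\cL_\om^nf(x)}\quad\text{for bounded measurable }g,\label{law}\\
\E\,d^\al(T_\om^jGx,T_\om^jGx')\leq C_0\rho^{A[j,n)}d^\al(x,x'),\qquad0\leq j\leq n.\label{contr}
\end{gather}

(ii) There is a measurable family $h_\om\in\cC_\om$ with $\nu_\om(h_\om)=1$ and $\cL_\om h_\om=\lambda_\om h_{\te\om}$.
\end{theorem}

Let $L_\om^ng=\cL_\om^n(h_\om g)/\cL_\om^nh_\om$. By (ii),
$$
\int g\cdot(g'\circ T_\om^n)\,d\mu_\om=\int g'\cdot L_\om^ng\,d\mu_{\te^n\om}.
$$
Hence $(T_\om)_*\mu_\om=\mu_{\te\om}$, and for $f=h_\om$ the branch $G$ carries $\mu_{\te^n\om}$ to $\mu_\om$.

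\section{Proofs of the limit theorems based on random inverse branches}

\subsection{Contracting chains and a martingale decomposition}\label{Chain}
Let $(E_k,\varrho)$, $k\geq0$, be Borel subsets of Polish metric spaces, of diameter at most $1$, with probability measures $\pi_k$. Let $G_k=G_k(\xi_k,\cdot):E_{k+1}\to E_k$ be random maps with independent $\xi_k$, and put $P_kg(x)=\E g(G_kx)$. We assume that
\begin{equation}\label{ch1}
\pi_{k+1}(P_kg)=\pi_k(g),\qquad\E\varrho(G_kx,G_kx')\leq\tfrac18\varrho(x,x').
\end{equation}
Kolmogorov's extension theorem gives variables $Y_k$ of law $\pi_k$ such that $Y_k=G_kY_{k+1}$ and $(\xi_j)_{j<k}$ is independent of $\mathcal G_k=\sig\{Y_j,\xi_j:j\geq k\}$. Let $f_k:E_k\to\mathbb R$ satisfy
\begin{equation}\label{ch2}
\pi_k(f_k)=0,\qquad|f_k|\leq b_k,\qquad\E|f_k(G_kx)-f_k(G_kx')|\leq b_k\varrho(x,x'),
\end{equation}
where $b_k$ grows at most polynomially. Set $\bar b_k=3\sum_j2^{-|k-j|}b_j$, so that $\bar b_{k+1}\leq2\bar b_k$.

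Define $\chi_0=0$, $\chi_{k+1}=P_k(f_k+\chi_k)$, and the random functions
$$
D_k(x)=(f_k+\chi_k)(G_kx)-\chi_{k+1}(x).
$$
We have $\pi_k(\chi_k)=0$, so $|\chi_k|\leq\Lip\chi_k$. Also $\Lip\chi_{k+1}\leq b_k+\frac18\Lip\chi_k$. It follows that $b_k+\Lip\chi_k+\Lip\chi_{k+1}\leq\bar b_k$, and therefore
\begin{equation}\label{Dk}
\E D_k(x)=0,\qquad|D_k(x)|\leq\bar b_k,\qquad\E|D_k(x)-D_k(x')|\leq\bar b_k\varrho(x,x').
\end{equation}
Write $D_k$ for $D_k(Y_{k+1})$, and put $V_k=\E D_k^2$ and $s_n=\sum_{k<n}V_k$. Then $D_k$ is $\mathcal G_k$-measurable, $\E[D_k|\mathcal G_{k+1}]=0$, and
\begin{equation}\label{mart}
\sum_{k<n}f_k(Y_k)=\sum_{k<n}D_k+\chi_n(Y_n).
\end{equation}

\subsection{The generating function}
Let $\Psi(x)=x^3/(1+x)$ for $x\geq0$. This function is convex, it satisfies $\Psi(x)\leq\min(x^2,x^3)$, and $\Psi(\lambda x)\leq\lambda^3\Psi(x)$ for $\lambda\geq1$.

\begin{proposition}\label{GF}
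Suppose that only finitely many $b_k$ are nonzero. Let $S=\sum_kf_k(Y_k)$ and $\Sigma^2=\E S^2$. There is an absolute constant $C$ such that for all $z\in\mathbb C$,
\begin{equation}\label{gf}
\Big|e^{-z^2\Sigma^2/2}\,\E e^{zS}-1\Big|\leq\exp\Big(C\sum_k\Psi(|z|b_k)\Big)-1.
\end{equation}
Moreover, if $\Sigma>0$ then
\begin{equation}\label{lyap}
\sup_t|\Prob(S\leq t\Sigma)-\Phi(t)|\leq C\,\Sigma^{-3}\sum_kb_k^3 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mart}, $S=\sum_{k\geq0}D_k$ with uniform convergence, and $\Sigma^2=\sum_kV_k$. Define $g_0=1$ and
$$
g_{k+1}(x)=e^{-z^2V_k/2}\,\E\big[e^{zD_k(x)}g_k(G_kx)\big].
$$
Put $e_k=\pi_k(g_k)$, $l_k=\Lip g_k$ and $\beta_k=|z|\bar b_k$. By induction, $g_k(Y_k)$ is the conditional expectation of $\exp\sum_{j<k}(zD_j-z^2V_j/2)$ given $\mathcal G_k$. Hence $e_k\to e^{-z^2\Sigma^2/2}\E e^{zS}$.

Fix $k$, and write $\beta=\beta_k$ and $\vartheta=e^{\beta+\beta^2/2}$. Decompose $g_k=e_k+g^\circ$, where $\pi_k(g^\circ)=0$ and $|g^\circ|\leq l_k$. Then
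$$
e_{k+1}=e^{-z^2V_k/2}\Big(e_k\,\E e^{zD_k}+\E\big[(e^{zD_k}-1)g^\circ(Y_k)\big]\Big).
$$
Taylor's formula gives $|e^{-z^2V_k/2}\E e^{zD_k}-1|\leq C\vartheta\beta^3$. Thus
\begin{equation}\label{rec1}
|e_{k+1}-e_k|\leq C\vartheta\beta^3|e_k|+\vartheta\beta l_k .
\end{equation}

Next, $\E e^{zD_k(x)}=\E[e^{zD_k(x)}-zD_k(x)]$. The derivative of $y\mapsto e^{zy}-zy$ on $[-\bar b_k,\bar b_k]$ is at most $|z|\beta e^\beta$ in modulus. By \eqref{Dk}, the function $\E e^{zD_k(x)}$ therefore has Lipschitz constant at most $\beta^2e^\beta$. By \eqref{ch1} and \eqref{Dk}, the function $\E[e^{zD_k(x)}g^\circ(G_kx)]$ has Lipschitz constant at most $e^\beta(\beta+\frac18)l_k$. Hence
\begin{equation}\label{rec2}
l_{k+1}\leq\vartheta\beta^2|e_k|+\vartheta(\beta+\tfrac18)l_k .
\end{equation}

Let $F_k=1+|e_k-1|+4\beta_kl_k$. From \eqref{rec1}, \eqref{rec2}, $\beta_{k+1}\leq2\beta$ and $|e_k|\leq1+|e_k-1|$ we get
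$$
F_{k+1}\leq(1+C\vartheta\beta^3)(1+|e_k-1|)+\vartheta(\tfrac12+2\beta)\cdot4\beta l_k .
$$
If $\beta\leq\frac18$, then $1+C\vartheta\beta^3\leq e^{C'\Psi(\beta)}$ and $\vartheta(\frac12+2\beta)<1$. If $\beta>\frac18$, both factors are at most $e^{C'\beta^2}$, and $\beta^2\leq9\Psi(\beta)$. In either case $F_{k+1}\leq e^{C\Psi(\beta_k)}F_k$, and $F_0=1$. Jensen's inequality, with the weights $2^{-|k-j|}/3$, gives $\sum_k\Psi(\beta_k)\leq9^3\sum_k\Psi(|z|b_k)$. This proves \eqref{gf}.

Put $\ell=\Sigma^{-3}\sum_kb_k^3$ and take $z=it/\Sigma$. For $|t|\leq1/(4C\ell)$,
$$
|\E e^{itS/\Sigma}-e^{-t^2/2}|\leq C\ell|t|^3e^{-t^2/2+C\ell|t|^3}\leq C\ell|t|^3e^{-t^2/4}.
$$
Esseen's smoothing inequality \cite[XVI.3]{Fe} now gives \eqref{lyap}.
\end{proof}

\subsection{An ASIP for contracting chains}
We use the following theorem of Sakhanenko \cite{Sa} (see also \cite{Sh}). For each $r>2$ there is $C_r$ such that any independent centered variables $X_1,\dots,X_n\in L^r$ can be coupled with independent centered Gaussian variables $N_i$ of the same variances so that
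\begin{equation}\label{Sak}
\E\max_{k\leq n}\Big|\sum_{i\leq k}(X_i-N_i)\Big|^r\leq C_r\sum_{i\leq n}\E|X_i|^r .
\end{equation}

Here is its almost sure form. Suppose that $\sum_i\E|X_i/a_i|^r<\infty$, where $a_i\uparrow\infty$. Divide the indices into consecutive finite groups, so that the $g$-th group contributes $O(4^{-rg})$ to this series. Apply \eqref{Sak} to the $X_i/a_i$ in each group, independently. Then $\sum_i(X_i-N_i)/a_i$ converges a.s., and Kronecker's lemma gives
\begin{equation}\label{Sak2}
\sum_{i\leq n}(X_i-N_i)=o(a_n)\quad\text{a.s.}
\end{equation}

We also use an elementary fact, which follows by summing $r$-th moments.

\smallskip\noindent
$(*)$ If $\sum_i\epsilon_i^r<\infty$, then the oscillation of a Brownian motion on given intervals of lengths $O(\epsilon_i^2a_i^2)$ is $o(a_i)$ a.s. The same holds for centered Gaussian variables with variances $O(\epsilon_i^2a_i^2)$.
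\smallskip

All our spaces are standard Borel, so successive couplings can be glued along their common marginals. We do this without further mention.

\begin{proposition}\label{ChainASIP}
Let $p\geq1$ and $a_k=(k+1)^{1/p}$. Suppose that $\sum_k(b_k/a_k)^q<\infty$ for some $q\in[2,\infty)$. Then $\sum_k(\bar b_k/a_k)^q<\infty$, and the chain can be coupled with a standard Brownian motion $B$ so that $\sum_{k<n}D_k=B(s_n)+o(a_n)$ a.s.
\end{proposition}

\begin{proof}
\emph{Step 1: adapted blocks.} Since $a_j/a_k\leq1+|k-j|$, Young's convolution inequality shows that $x_k=\bar b_k/a_k$ belongs to $\ell^q$. By scaling we may assume $0<\sup x_k\leq1$. Let
$$
y_k=\sup_j\frac{x_j}{1+|k-j|}.
$$
Then $(y_k)\in\ell^q$, $x_k\leq y_k\leq1$, $y_k>0$, and $y_j\leq(1+|k-j|)y_k$ for all $j,k$. Define $n_0=0$ and
$$
n_{j+1}=n_j+\lceil y_{n_j}^{-1/4}\rceil,\qquad I_j=[n_j,n_{j+1}),\qquad\epsilon_j=y_{n_j}^{1/2},\qquad\hat a_j=a_{n_j}.
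$$
From $y_k\geq y_0/(1+k)$ we get $\hat a_{j+1}\leq C\hat a_j$. For $k\in I_j$ we have $x_k\leq|I_j|y_{n_j}$, and $|I_j|^2y_{n_j}\leq4\epsilon_j$. Also $y_{n_{j+1}}\leq3y_{n_j}^{3/4}$, so $|I_{j+1}|\geq3^{-1/4}y_{n_j}^{-3/16}$ and $8^{-|I_{j+1}|}\leq Cy_{n_j}^q$. With $r=2q$ we conclude that
\begin{equation}\label{blocks}
\sum_{k\in I_j}\bar b_k\leq C\epsilon_j\hat a_j,\qquad\sum_j\epsilon_j^r<\infty,\qquad\sum_j8^{-|I_{j+1}|}<\infty .
\end{equation}

\emph{Step 2: reduction to functions of two independent variables.} The sum $U_j=\sum_{k\in I_j}D_k$ is a function of $Y_{n_{j+2}}$ and of the $\xi_k$ with $k\in I_j\cup I_{j+1}$. Replace $Y_{n_{j+2}}$ by an independent copy. By \eqref{ch1} and \eqref{Dk}, this changes $D_k$, $k\in I_j$, by at most $\bar b_k8^{-|I_{j+1}|}$ in $L^1$. Thus
$$
\big\|U_j-\E[U_j\,|\,\xi_k,\ k\in I_j\cup I_{j+1}]\big\|_1\leq C\hat a_j8^{-|I_{j+1}|}.
$$
By martingale convergence we can choose finite-valued functions $\eta_j$ of $(\xi_k)_{k\in I_j}$ such that $Z_j=\E[U_j|\eta_j,\eta_{j+1}]$ satisfies $\sum_j\|U_j-Z_j\|_1/\hat a_j<\infty$. The $\eta_j$ are independent, and
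$$
|U_j|,|Z_j|\leq C\epsilon_j\hat a_j,\qquad\E[Z_j|\eta_{j+1}]=0.
$$
We have $0\leq\E U_j^2-\E Z_j^2=\E(U_j-Z_j)^2\leq C\hat a_j\|U_j-Z_j\|_1$. Together with Kronecker's lemma this gives
\begin{equation}\label{UZ}
\sum_{j<J}(U_j-Z_j)=o(\hat a_J)\ \text{ a.s.},\qquad\sum_j\frac{\E U_j^2-\E Z_j^2}{\hat a_j^2}<\infty .
\end{equation}

\emph{Step 3: a conditional approximation.} Let $\cH=\sig\{\eta_{3i}:i\geq0\}$, and put
$$
\Lambda_i=\E[Z_{3i}|\eta_{3i}],\qquad X_i=(Z_{3i}+Z_{3i+1}-\Lambda_i)+Z_{3i+2}.
$$
Given $\cH$, the $X_i$ are independent and centered. The bracket integrates to zero in $\eta_{3i+1}$, and $Z_{3i+2}$ does not depend on that variable. So the conditional variance of $X_i$ is $V_i'+V_{i+1}''$, where
$$
V_i'=\E[(Z_{3i}+Z_{3i+1}-\Lambda_i)^2|\eta_{3i}],\qquad V_{i+1}''=\E[Z_{3i+2}^2|\eta_{3i+3}].
$$
The variables $|X_i|$, $|\Lambda_i|$, $\sqrt{V_i'}$ and $\sqrt{V_{i+1}''}$ are all at most $C(\epsilon_{3i}+\epsilon_{3i+1}+\epsilon_{3i+2})\hat a_{3i}$.

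Apply \eqref{Sak2} conditionally on $\cH$. The groups in its proof can be chosen deterministically, and each group has only finitely many possible conditional laws. Hence no question of measurable selection arises. We obtain variables which, given $\cH$, are independent centered Gaussian with variances $V_i'+V_{i+1}''$. They can be realized as $\sqrt{V_i'}N_i'+\sqrt{V_{i+1}''}N_{i+1}''$, where all the $N_i',N_i''$ are iid standard normal and independent of $\cH$.

\emph{Step 4: regrouping.} With $V_0''=0$, let
$$
W_i=\Lambda_i+\sqrt{V_i'}\,N_i'+\sqrt{V_i''}\,N_i''.
$$
This is a centered function of $(\eta_{3i},N_i',N_i'')$, so the $W_i$ are independent. By Step 3, and by $(*)$ for the single unmatched Gaussian term,
$$
\sum_{j<3J}Z_j=\sum_{i<J}W_i+o(\hat a_{3J})\quad\text{a.s.}
$$
The $Z_j$ are orthogonal, so $\E W_i^2=\E Z_{3i-1}^2+\E Z_{3i}^2+\E Z_{3i+1}^2$, where $Z_{-1}=0$. Moreover $\sum_i\E|W_i/\hat a_{3i}|^r<\infty$. By \eqref{Sak2} we may replace the $W_i$ by independent Gaussian variables with these variances.

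Add further independent Gaussian variables, so as to raise each $\E Z_j^2$ to $\E U_j^2=s_{n_{j+1}}-s_{n_j}$. By \eqref{UZ}, Kolmogorov's convergence theorem and Kronecker's lemma, their partial sums are $o(\hat a_{3J})$. Embedding in a Brownian motion, we arrive at
$$
\sum_{k<n_{3J}}D_k=B(s_{n_{3J-1}})+o(\hat a_{3J})\quad\text{a.s.}
$$
Finally let $n_{3J}\leq n<n_{3J+3}$, and put $\epsilon_J'=\epsilon_{3J-1}+\dots+\epsilon_{3J+2}$. By \eqref{blocks},
$$
\Big|\sum_{n_{3J}\leq k<n}D_k\Big|\leq C\epsilon_J'\hat a_{3J},\qquad0\leq s_n-s_{n_{3J-1}}\leq C(\epsilon_J'\hat a_{3J})^2 .
$$
An application of $(*)$ completes the proof.
\end{proof}

\subsection{From the random maps to a contracting chain}\label{Reduction}
Assume $(C_p)$ and fix a typical $\om$. Let $\tau_0\leq0<\tau_1<\tau_2<\cdots$ be consecutive times at which $\te^j\om\in A$. Choose $N$ with $C_0\rho^N\leq\frac18$, and put
$$
t_k=\tau_{kN},\qquad E_k=\cE_{\te^{t_k}\om},\qquad\varrho=d^\al,\qquad\pi_k=\mu_{\te^{t_k}\om}.
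$$
Let $G_k$ be independent random inverse branches from time $t_{k+1}$ to time $t_k$, given by Theorem \ref{Branch} with $f=h_{\te^{t_k}\om}$. Then \eqref{ch1} holds. Define
$$
f_k=\sum_{\max(t_k,0)\leq j<t_{k+1}}\tilde u_{\te^j\om}\circ T_{\te^{t_k}\om}^{j-t_k},\qquad b_k=C_0\sum_{kN\leq i<(k+1)N}b(\te^{\tau_i}\om).
$$
By \eqref{contr} and $|\tilde u_\om|\leq v(u_\om)$, the bounds \eqref{ch2} hold for $f_k$ and for each of its partial sums.

The $Y_k$ lie on one orbit, and the point $x$ of this orbit at time $0$ has law $\mu_\om$. If $t_k\leq n<t_{k+1}$, then $k\leq n$ and
\begin{equation}\label{repr}
S_n^\om(x)=\sum_{l<k}f_l(Y_l)+f_k'(Y_k),
\end{equation}
where $f_k'$ is a partial sum of $f_k$. For a.a. $\om$ we have
\begin{gather}
\sum_{k\leq n}b_k^p=O(n),\qquad\max_{k\leq n}b_k=o(n^{1/p}),\qquad\sum_k\frac{b_k^{2p}}{(k+1)^2}<\infty,\label{erg1}\\
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k\leq n}b_k^2\,1_{\{b_k>R\}}=0.\label{erg2}
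\end{gather}
It suffices to check these for the sequence $b(\te^{\tau_i}\om)$, which is read along the ergodic first return map to $A$. All but the third assertion follow from the ergodic theorem. For the third, $b^p(\te^{\tau_i}\om)\leq i$ for large $i$, and
$$
\sum_{i\geq1}i^{-2}\int_Ab^{2p}1_{\{b^p\leq i\}}\,d\bbP\leq C\int_Ab^p\,d\bbP .
$$

\subsection{The ASIP: proof of Theorem \ref{ASIP}}
By \eqref{erg1}, Proposition \ref{ChainASIP} applies with $q=2p$. For $t_k\leq n<t_{k+1}$, \eqref{mart} and \eqref{repr} give
$$
S_n^\om=\sum_{l<k}D_l+(\chi_k+f_k')(Y_k).
$$
The last term is bounded by $\bar b_k=o(k^{1/p})$, and it is orthogonal to the $D_l$ with $l<k$. Hence $0\leq\sig_{\om,n}^2-s_k\leq\bar b_k^2$. By $(*)$, $B(\sig_{\om,n}^2)-B(s_k)=o(k^{1/p})$ uniformly in these $n$. Since $k\leq n$, the theorem follows.\qed

\subsection{The CLT and LIL: proof of Theorem \ref{CLT}}
For $\om\in A$ put $\Theta\om=\te^{n_A(\om)}\om$, $\mathcal T_\om=T_\om^{n_A(\om)}$ and $U_\om=S_{n_A(\om)}^\om$. Let $\hat L_\om^k=L_\om^n$, where $n$ is the $k$-th return time to $A$. The function $\hat L_\om^kU_\om$ has mean zero, so \eqref{contr} gives
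$$
\sup|\hat L_\om^kU_\om|\leq v(\hat L_\om^kU_\om)\leq C_0\rho^{k-1}b(\om).
$$
Hence $\chi_\om=\sum_{k\geq1}\hat L_{\Theta^{-k}\om}^kU_{\Theta^{-k}\om}$ converges, and $\sup|\chi_\om|$ is dominated by a function in $L^2(A,\bbP)$. The function
$$
D_\om=U_\om+\chi_\om-\chi_{\Theta\om}\circ\mathcal T_\om
$$
satisfies $\hat L_\om^1D_\om=0$, so its successive translates along an orbit are orthogonal.

Up to time $n$ there are $(\bbP(A)+o(1))n$ returns to $A$. The sum $S_n^\om$ differs from the sum of the corresponding translates of $D$ by boundary terms, which are $o(\sqrt n)$ in the supremum norm. The ergodic theorem for $\Theta$ now gives
$$
\sig_{\om,n}^2/n\to\sig^2:=\int_A\mu_\om(D_\om^2)\,d\bbP .
$$
Theorem \ref{ASIP} with $p=2$ yields $S_n^\om=B(\sig^2n+o(n))+o(\sqrt n)$. Parts (ii) and (iii) follow from the continuity of Brownian paths and from Strassen's law for $B$. The equicontinuity in that law makes the time change negligible.

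Suppose that $\sig=0$, so that $D=0$ $\mu$-a.e. over $A$. For $\om\in\Om$ and $n=n_A(\om)$ put $q(\om,\cdot)=\chi_{\te^n\om}\circ T_\om^n-S_n^\om$. Then $q=\chi$ over $A$, and consequently $\tilde u=q\circ\tau-q$. Conversely, this identity makes the sums $S_n$ tight under $\mu$, and (ii) then forces $\sig=0$.\qed

\subsection{Moderate deviations: proof of Theorem \ref{MDP}}
Let $\Gamma_n(z)=\sum_{k\leq n}\Psi(|z|b_k)$. For every $R$,
$$
\Gamma_n(z)\leq|z|^3R\sum_{k\leq n}b_k^2+|z|^2\sum_{k\leq n}b_k^21_{\{b_k>R\}} .
$$
By \eqref{erg1} and \eqref{erg2}, $\Gamma_n(z_n)=o(n|z_n|^2)$ whenever $z_n\to0$. Consider the entire function $F(w)=e^{-w^2\sig_{\om,n}^2/2}\mu_\om(e^{wS_n^\om})$. We have $F(0)=1$, and $\ln|F(w)|\leq C\Gamma_n(w)$ by \eqref{gf} and \eqref{repr}.

For a lower bound, fix a real $z\neq0$ and $\eta\in(0,1)$. Let $J$ be the segment from $(1-\eta)z$ to $z$. Its harmonic measure at $0$ in $\{|w|<2|z|\}\setminus J$ is a number $\varpi>0$ depending only on $\eta$. Since $\ln|F|$ is subharmonic,
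$$
0\leq\varpi\max_J\ln F+C\Gamma_n(2z).
$$
The function $\Lambda_n(w)=\ln\mu_\om(e^{wS_n^\om})$ is convex on $\mathbb R$ with its minimum at $0$. So $\Lambda_n(z)\geq\Lambda_n(w)$ for $w\in J$, and
$$
\tfrac12(1-\eta)^2z^2\sig_{\om,n}^2-C_\eta\Gamma_n(z)\leq\Lambda_n(z)\leq\tfrac12z^2\sig_{\om,n}^2+C\Gamma_n(z).
$$
Take $z=ta_n/n$, and let $n\to\infty$ and then $\eta\to0$. We obtain $na_n^{-2}\Lambda_n(ta_n/n)\to t^2\sig^2/2$ for every real $t$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} completes the proof.\qed

\subsection{Berry--Esseen estimates: proof of Theorem \ref{BE}}
By \eqref{lyap} and \eqref{repr}, the distance to $\Phi$ is at most $C\sig_{\om,n}^{-3}\sum_{k\leq n}b_k^3$, and $\sig_{\om,n}^2\sim\sig^2n$. If $p\geq3$ then $(C_3)$ holds, and the sum is $O(n)$. If $p<3$, then by \eqref{erg1} the sum is at most $(\max_{k\leq n}b_k)^{3-p}\sum_{k\leq n}b_k^p=o(n^{3/p})$.\qed

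\section{Construction of the random inverse branches (Theorem \ref{Branch})}
In this section a subscript $j$ stands for $\te^j\om$, and $\rho_0=1-1/M$.

\subsection{The cones}
Let $f\in\cC_\om$. In Class I, comparing the sums branch by branch gives
$$
v(\ln\cL_\om f)\leq c_\om+m_\om Q_\om\leq Q_{\te\om}.
$$
The same holds in Class III. There $T_\om$ is a finite covering, and we pair the preimages of two points by lifting a minimizing geodesic.

In Class II put $R(f)=\sup f/\inf f$, so that $R(f)\leq1+Q_\om$. We have
$$
v(\cL_\om f)\leq e^{\sup\phi_\om}\sum_i\big(\ell_{i,\om}^\al v(f)+H_\om\sup f\big),\qquad\inf\cL_\om f\geq\deg T_\om\,e^{\inf\phi_\om}\inf f .
$$
Hence $v(\cL_\om f)/\inf\cL_\om f\leq s_\om Q_\om+c_\om(1+Q_\om)=m_\om Q_\om+c_\om\leq Q_{\te\om}$. This proves the invariance of the cones. We note also that $R(\cL_\om f)\leq e^{\ve_\om}R(f)$.

\subsection{Mean contraction and mean distortion in Classes I and II}
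Let $\om,\te^n\om\in A$ and $f\in\cC_\om$, and put $f_j=\cL_\om^jf$. Assumption \ref{Drift} gives
\begin{equation}\label{prod}
Q_jm_j\cdots m_{n-1}\leq Q_n\zeta_j\cdots\zeta_{n-1}\leq M\rho_0^{A[j,n)} .
\end{equation}
For a word $w=(w_0,\dots,w_{n-1})$ of branch indices and $x\in\cE_n$, define $x_n^w=x$ and $x_j^w=y_{w_j,j}(x_{j+1}^w)$. The numbers
$$
p_w(x)=\exp\Big(\sum_{j<n}\phi_j(x_j^w)\Big)\frac{f(x_0^w)}{f_n(x)}
$$
form a probability vector. Fix $x,x'$, and write $p_w=p_w(x)$, $p_w'=p_w(x')$, $t=d^\al(x,x')$ and $t_j^w=d^\al(x_j^w,(x')_j^w)$. We claim that
\begin{equation}\label{mean}
\sum_wp_wt_j^w\leq2M\rho_0^{A[j,n)}t,\qquad\sum_wp_w\Big|\ln\frac{p_w}{p_w'}\Big|\leq4M^2t .
\end{equation}
In both classes,
\begin{equation}\label{dist}
|\ln(p_w/p_w')|\leq\sum_{j<n}H_jt_{j+1}^w+Q_0t_0^w+Q_nt .
\end{equation}

In Class I we have $t_j^w\leq m_j\cdots m_{n-1}t$, and \eqref{prod} gives the first estimate. Since $H_j\leq Q_{j+1}-m_jQ_j$, the sum in \eqref{dist} is bounded by a telescoping one. The whole right side of \eqref{dist} is then at most $2Q_nt\leq2Mt$.

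In Class II, summing over $w_0,\dots,w_{j-1}$ shows that the probability of a given ending $(w_j,\dots,w_{n-1})$ is
$$
\exp\Big(\sum_{i=j}^{n-1}\phi_i(x_i^w)\Big)\frac{f_j(x_j^w)}{f_n(x)}\leq R(f_j)\prod_{i=j}^{n-1}\frac{e^{\ve_i}}{\deg T_i}.
$$
Therefore $\sum_wp_wt_j^w\leq R(f_j)s_j\cdots s_{n-1}t$. Since $R(f_j)\leq2Q_j$ and $s_i\leq m_i$, \eqref{prod} gives the first estimate. Next,
$$
H_jR(f_{j+1})\leq c_j(1+Q_j)\leq Q_{j+1}-s_jQ_j .
$$
By telescoping again, the mean of the sum in \eqref{dist} is at most $Q_nt$. The mean of the whole right side is at most $(M+2M^2+M)t\leq4M^2t$. This proves \eqref{mean}.

\subsection{A simultaneous coupling}
Let $\xi_w$ be iid exponential variables of mean $1$, and let $w(x)$ be the word minimizing $\xi_w/p_w(x)$. For each $x$ there is a.s. a unique minimizer; otherwise we take a fixed word. Then $\Prob(w(x)=w)=p_w(x)$, so $Gx=x_0^{w(x)}$ satisfies \eqref{law}. Conditioning on $\xi_w$ gives
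$$
\Prob(w(x)=w(x')=w)=\Big(\sum_{w'}\max\Big(\frac{p_{w'}}{p_w},\frac{p_{w'}'}{p_w'}\Big)\Big)^{-1}\geq\frac{\min(p_w,p_w')}{2-a},
$$
where $a=\sum_w\min(p_w,p_w')$. The event $\mathcal S=\{w(x)=w(x')\}$ thus has probability at least $a/(2-a)\geq a^2$. By Jensen's inequality and \eqref{mean},
$$
a\geq\sum_wp_we^{-|\ln(p_w/p_w')|}\geq e^{-4M^2t}.
$$
Also $\Prob(w(x)=w(x')=w)\leq p_w$. With $K=8M^2$ we conclude that
\begin{equation}\label{couple}
\Prob(\mathcal S)\geq e^{-Kt},\qquad\E\big[1_{\mathcal S}\,d^\al(T_\om^jGx,T_\om^jGx')\big]\leq K\rho_0^{A[j,n)}t .
\end{equation}

\subsubsection{Class III}
Let $\Pi:\tilde\cX\to\cX$ be the universal covering, with its Riemannian distance $\tilde d$. In place of words, use the finitely many continuous maps $y_w:\tilde\cX\to\cX$ with $T_\om^n\circ y_w=\Pi$. For each $\tilde x$, the points $y_w(\tilde x)$ enumerate the preimages of $\Pi\tilde x$. The map $T_\om^j\circ y_w$ has Lipschitz constant at most $(\gamma_j\cdots\gamma_{n-1})^{-1}$, and so $\phi_j\circ T_\om^j\circ y_w$ has H\"older constant at most $c_jm_{j+1}\cdots m_{n-1}$. The argument for Class I therefore gives \eqref{couple} for points of $\tilde\cX$, with $\tilde d^\al(\tilde x,\tilde x')$ in place of $t$.

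It remains to lift points at random. Cover $\cX$ by balls $B(o_i,r)$, $i\leq J$, with $r$ so small that each $B(o_i,2r)$ has an isometric lift, and fix these lifts. Let $\varsigma$ be uniform on $[r,2r]$ and independent of the $\xi_w$. Let $\iota x$ be the lift of $x$ given by the first $i$ with $d(x,o_i)<\varsigma$.

Two points use different indices with probability at most $Jd(x,x')/r$, and all the lifts lie in a bounded set. Hence $\E\tilde d^\al(\iota x,\iota x')\leq K_0d^\al(x,x')$ for a constant $K_0\geq1$. Put $Gx=y_{w(\iota x)}(\iota x)$. Then \eqref{law} holds, and conditioning on $\varsigma$ and using Jensen's inequality gives \eqref{couple} with $K=8M^2K_0$.

\subsection{Proof of Theorem \ref{Branch}(i)}
Let $\hat d=\min(1,4Kd^\al)$, so that $d^\al\leq\hat d\leq4Kd^\al$. Choose $N_0$ with $4K^2\rho_0^{N_0}\leq e^{-K}/2$, and suppose first that $A[0,n)=N_0$. By \eqref{couple},
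$$
\E\hat d(Gx,Gx')\leq1-e^{-Kt}+4K^2\rho_0^{N_0}t .
$$
If $4Kt\leq1$, the right side is at most $2Kt=\frac12\hat d(x,x')$. Otherwise $\hat d(x,x')=1$, and the right side is at most $\kappa:=1-e^{-K}/2$. In both cases $\E\hat d(Gx,Gx')\leq\kappa\hat d(x,x')$. Furthermore, for any value of $A[0,n)$ and any $j$, \eqref{couple} gives
$$
\E d^\al(T_\om^jGx,T_\om^jGx')\leq2Kt\leq2K\hat d(x,x').
$$

For general $n$, cut $[0,n]$ at visits to $A$, starting from the right, into stretches with $N_0$ visits each. The leftmost stretch may have fewer. On a stretch beginning at time $i$ use the construction above with the function $f_i$, and compose the resulting maps independently. The composition satisfies \eqref{law}.

If $j$ lies in a stretch with $k$ stretches to its right, then the left side of \eqref{contr} is at most $8K^2\kappa^kt$, while $A[j,n)\leq(k+1)N_0$. So \eqref{contr} holds with $C_0=8K^2/\kappa$ and $\rho=\kappa^{1/N_0}$.\qed

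\subsection{Proof of Theorem \ref{Branch}(ii)}\label{RPFpf}
Let $\om,\te^n\om\in A$ and $f,f'\in\cC_\om$. Normalize $g=f'/f$ by $\inf g=1$, so that $v(g)\leq2Me^{2M}$. The ratio $\cL_\om^nf'/\cL_\om^nf=\E g(G\,\cdot)$ is at least $1$, and by \eqref{contr} its oscillation is at most $C\rho^{A[0,n)}$.

Positive operators do not increase the oscillation of the logarithm of a ratio. Using the first and the last visit to $A$, we see that for a.a. $\om$ and all $n$ with $A[0,n)\geq1$,
\begin{equation}\label{osc}
\operatorname{osc}\ln(\cL_\om^nf'/\cL_\om^nf)\leq C\rho^{A[0,n)},\qquad f,f'\in\cC_\om .
\end{equation}

Let $h_\om^{(k)}$ be $\cL_{\te^{-k}\om}^k1$, normalized by $\nu_\om(h_\om^{(k)})=1$. The backward orbit of $\om$ visits $A$ infinitely often, so by \eqref{osc} the sequence $\ln h_\om^{(k)}$ is uniformly Cauchy. Its limit defines $h_\om\in\cC_\om$. Letting $k\to\infty$ in $\cL_\om h_\om^{(k)}=\lambda_\om h_{\te\om}^{(k+1)}$ proves (ii).\qed

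\smallskip
The existence of $\nu_\om$ for compact fibers also follows. If $g$ is H\"older, then $g+a\in\cC_\om$ for a large constant $a$. The ranges of $\cL_\om^ng/\cL_\om^n1$ lie in nested intervals, which by \eqref{osc} shrink to a point $\nu_\om(g)$. This positive normalized functional extends to a probability measure, and $\nu_\om(g)=\nu_{\te\om}(\cL_\om g)/\nu_{\te\om}(\cL_\om1)$.

\section{Return times and optimality}

\subsection{Proof of Theorem \ref{Explicit}}\label{Ret}
(i) The case $q=\infty$ is clear. Otherwise write $b\leq n_A^{1-1/q}\big(\sum_{j<n_A}v(u_{\te^j\om})^q\big)^{1/q}$. H\"older's inequality and Kac's formula give
$$
\int_Ab^p\,d\bbP\leq\Big(\int_An_A^r\,d\bbP\Big)^{1-p/q}\Big(\int v(u_\om)^q\,d\bbP\Big)^{p/q}.
$$

(ii) Choose $\delta>0$ with $\delta+\int\ln m_\om\,d\bbP<0$, and let
$$
Q_\om=\sum_{k\geq1}e^{k\delta}(1+c_{\te^{-k}\om})\prod_{i=1}^{k-1}m_{\te^{-i}\om}.
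$$
The series converges a.s. by the ergodic theorem, and $Q_{\te\om}=e^\delta(m_\om Q_\om+1+c_\om)$. Hence $\zeta_\om\leq e^{-\delta}$, and Assumption \ref{Drift} holds with $A=\{Q_\om\leq M\}$ for every large $M$. Put
$$
g(\om)=\delta+\ln\Big(m_\om+\frac{1+c_\om}M\Big).
$$
By monotone convergence we can take $M$ so large that $\int g\,d\bbP<0$.

We have $Q_{\te\om}\leq e^{g(\om)}\max(Q_\om,M)$. If $\om\in A$ and $n_A(\om)>n\geq1$, induction gives $M<Q_{\te^n\om}\leq M\exp\sum_{j<n}g(\te^j\om)$. Therefore
\begin{equation}\label{tail}
\bbP(A\cap\{n_A>n\})\leq\bbP\Big(\sum_{j<n}g\circ\te^j>0\Big).
\end{equation}

The function $g$ is a Lipschitz function of $\ln(1+m_\om)$ and $\ln(1+c_\om)$. So $g\in L^{2s}$, and $\delta_k=\|g-\mathbb E[g|\cF_{-k,k}]\|_s$ is summable. Let $\bar g=g-\mathbb Eg$. We use the inequality $\|\mathbb E[Y|\mathcal G]-\mathbb EY\|_s\leq6a^{1/(2s)}\|Y\|_{2s}$, where $a$ is the strong mixing coefficient between $Y$ and $\mathcal G$ \cite[Lemma 2.1]{McL}. It gives
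$$
\|\mathbb E[\bar g|\cF_{-\infty,-2k}]\|_s\leq\delta_k+6\al_X(k)^{1/(2s)}\|g\|_{2s}.
$$
Also $\|\bar g-\mathbb E[\bar g|\cF_{-\infty,k}]\|_s\leq2\delta_k$. Thus $\bar g=\sum_{i\in\mathbb Z}g_i$, where $g_i=\mathbb E[\bar g|\cF_{-\infty,i}]-\mathbb E[\bar g|\cF_{-\infty,i-1}]$ and $\sum_i\|g_i\|_s<\infty$.

For each $i$, the $g_i\circ\te^j$ are martingale differences. Burkholder's inequality yields $\|\sum_{j<n}\bar g\circ\te^j\|_s=O(\sqrt n)$. By Markov's inequality the probabilities in \eqref{tail} are $O(n^{-s/2})$. Since $s>2r$, we get $\int_An_A^r\,d\bbP<\infty$, and (i) applies.

(iii) Now the $g\circ\te^j$ are iid and in $L^s$, so \eqref{tail} is again $O(n^{-s/2})$. The event $A\cap\{n_A>j\}$ depends only on the $X_i$ with $i<j$, and so it is independent of $v(u_{\te^j\om})$. Since $s>2p$,
$$
\|1_Ab\|_p\leq\|v(u_\om)\|_p\sum_{j\geq0}\bbP(A\cap\{n_A>j\})^{1/p}<\infty .\eqno\qed
$$

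\subsection{Optimality of the rates}\label{Sharp}
Let $T_\om$ be the shift on $\{0,1\}^{\mathbb N}$, and let $\mu_\om$ be the Bernoulli measure with weights $(\frac13,\frac23)$. Take $u_\om(x)=w(\om)e(x_0)$, where $e$ has mean zero and variance one, and the $w_j=w\circ\te^j\geq1$ are iid. This is a Class I system with $Q_\om=1$ and $A=\Om$, and $(C_p)$ means $w\in L^p$. Here $S_n^\om=\sum_{j<n}w_je_j$, where the $e_j$ are iid and two-valued, with $\E e_j^3\neq0$.

\emph{The ASIP with rate $o(n^{1/p})$ holds if and only if $(C_p)$ holds.} If $w\notin L^p$, then a.s. $w_n>n^{1/p}$ along a subsequence. The ASIP would imply that
$$
e_n-\big(B(\sig_{\om,n+1}^2)-B(\sig_{\om,n}^2)\big)/w_n\to0
$$
along it. This is impossible, since the first variable has a fixed two-point law and the second is standard normal.

\emph{The Berry--Esseen exponents are optimal.} If $w=1$, then $S_n^\om$ has atoms of order $n^{-1/2}$. Now let $2\leq p<p'<3$ and $\bbP(w>t)=t^{-p'}$ for $t\geq1$, so that $(C_p)$ holds. Since $w\notin L^{p'}$, a.s. the ratio $\ell_n=\sig_{\om,n}^{-3}\sum_{j<n}w_j^3$ exceeds a constant multiple of $n^{3/p'-3/2}$ infinitely often. Also $\max_{j<n}w_j/\sig_{\om,n}\to0$.

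Let $N$ be standard normal, and take $g\in C_c^\infty(\mathbb R)$ with $\E g'''(N)\neq0$. Lindeberg's replacement argument, with a third order Taylor expansion, gives
$$
\E g(S_n^\om/\sig_{\om,n})-\E g(N)=\tfrac16\,\ell_n\,\E e_0^3\,\big(\E g'''(N)+o(1)\big).
$$
The modulus of the left side is at most $\|g'\|_{L^1}$ times the distance in Theorem \ref{BE}. That distance is therefore not $o(n^{3/p'-3/2})$, and $p'$ can be arbitrarily close to $p$.

\end{document}
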